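\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Definition}{Definition}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\baselineskip=17pt

\title{The Elekes-Szab\'o problem for multilinear polynomials in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be an irreducible, non-degenerate multilinear polynomial of degree at most $d$ which involves $m$ variables. We prove that, if $m\geq m_0(d,\epsilon)$, then any sets $A_1,\dots,A_m\subset\C$ of size $n$ satisfy
\[
|Z(F)\cap (A_1\times\dots\times A_m)|\ll n^{m-3/2+\epsilon}.
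\]
The constant $3/2$ is best possible.
\end{abstract}

\section{Introduction}

Let $F\in\C[x_1,\dots,x_m]$ be an irreducible polynomial with zero set $Z(F)$, and let $A_1,\dots,A_m\subset\C$ be sets of size $n$. The Schwartz-Zippel Lemma gives\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\leq cY$ for a constant $c$. This constant may depend on fixed parameters such as $m$, $d$ and $\epsilon$, but never on the sets or on the coefficients of a polynomial. Logarithms are natural.}
\begin{equation}\label{trivial}
|Z(F)\cap(A_1\times\dots\times A_m)|\ll n^{m-1}.
\end{equation}
Arithmetic progressions attain this bound when $F=x_1+\dots+x_m$. The Elekes-Szab\'o problem asks for the best saving $\eta_m$ in the estimate
\begin{equation}\label{saving}
|Z(F)\cap(A_1\times\dots\times A_m)|\ll n^{m-1-\eta_m}
\end{equation}
when $F=0$ is not a group law in disguise.

Elekes and Szab\'o \cite{ES} obtained a positive saving for $m=3$, and Bays and Breuillard \cite{BB} did so for every $m$. Raz, Sharir and de Zeeuw showed that one can take $\eta_3=1/6$ \cite{RSZ} and $\eta_4=1/3$ \cite{RSZ4}. Over $\R$, Solymosi and Zahl \cite{SZ} reached $\eta_3=2/7$, and Chernikov, Peterzil and Starchenko \cite{CPS} obtained $\eta_m=1/3$ for all $m\geq4$. Harrison, Mudgal and Schmidt \cite{HMS} recently found the optimal saving for sets with small doubling in $\C^*$ or in an elliptic curve.

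In the other direction, Makhul, Roche-Newton, Warren and de Zeeuw \cite{MRWZ} showed that
\begin{equation}\label{example}
(x_1+\dots+x_{m-1})^2+x_1-x_m
\end{equation}
has $\gg n^{m-3/2}$ zeros in a product of intervals, so that $\eta_m$ cannot exceed $1/2$. For arbitrary sets this leaves a gap between $1/3$ and $1/2$, however large $m$ may be. We are not aware of a saving greater than $1/3$ even for the equation
\begin{equation}\label{model}
x_1+\dots+x_{m-2}=x_{m-1}x_m.
\end{equation}

\subsection{Taking many variables}

We close this gap, as $m\to\infty$, for all multilinear polynomials of bounded degree. Here \emph{multilinear} means of degree at most one in each variable.

\begin{Definition}
A multilinear polynomial $F$ is \emph{degenerate} if it is a constant multiple of the numerator, in lowest terms, of $\phi_1(x_1)+\dots+\phi_m(x_m)$ for some M\"obius transformations $\phi_1,\dots,\phi_m$.
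\end{Definition}

A degenerate polynomial attains \eqref{trivial}, since the sets $\phi_i(A_i)$ can be taken to be suitable arithmetic progressions. Our main result says that all the others lose almost a factor $n^{1/2}$.

\begin{Theorem}\label{thm:main}
For every $d\in\mathbb N$ and $\epsilon>0$ there is an $m_0$ with the following property. Let $m\geq m_0$, and let $F\in\C[x_1,\dots,x_m]$ be an irreducible, non-degenerate multilinear polynomial of degree at most $d$ which involves every variable. Then, for all $A_1,\dots,A_m\subset\C$ of size $n$,
\[
|Z(F)\cap(A_1\times\dots\times A_m)|\ll n^{m-3/2+\epsilon}.
\]
\end{Theorem}

No assumption is made on the sets. The equation \eqref{model} can have $\gg n^{m-3/2}$ solutions, and so for each $d\geq2$ the optimal saving for this class tends to exactly $1/2$. We prove the same upper bound for \eqref{example}, which shows that the construction in \cite{MRWZ} is asymptotically optimal for that polynomial. We do not resolve the problem for general polynomials, or for any fixed $m$.

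\subsection{Zero sets versus sparse graphs}

Zero sets and sparse graphs also meet in work of Roche-Newton \cite{RN}. By eliminating the endpoints of an edge, he turned a sum-product problem along an arbitrary graph into the problem of counting zeros of a polynomial in three variables, with no loss when the graph is sparse. Our reduction runs in the opposite direction. A three-variable slice of $Z(F)$ is viewed as a sparse graph, along which a function resembling a sum or a product takes its values in a prescribed set. Such graphs can be bounded optimally if that set has some additive structure, and very little structure is needed.

\begin{Definition}
Given $n$, a set $C\subset\C$ is \emph{$(h,\delta)$-structured} if it is contained in a finite set $P\subset\C$ with $|P|\leq n^h$ and $|P+P|\leq n^\delta|P|$.
\end{Definition}

\begin{Theorem}\label{thm:graph}
For all $h,\epsilon>0$ there is a $\delta>0$ with the following property. Let $f=N/D$, where $N,D\in\C[x,y]$ are multilinear, and suppose that $f_{xy}$ is not identically zero. Let $A,B,C\subset\C$ have size at most $n$, with $C$ being $(h,\delta)$-structured. Then the graph
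\[
G=\{(a,b)\in A\times B: D(a,b)\neq0,\ f(a,b)\in C\}
\]
has $O(n^{3/2+\epsilon})$ edges.
\end{Theorem}

The sets $A$ and $B$ are arbitrary, and $C$ may be a very thin subset of $P$. The many variables in Theorem \ref{thm:main} serve only to produce one such set $C$.

\subsection{Structure of the paper}

Section \ref{sec:tools} states our main tool, a divisor bound rather than the Elekes-Szab\'o Theorem used in \cite{RN}. It also contains a decomposition lemma. Theorems \ref{thm:graph} and \ref{thm:main} are proved in sections \ref{sec:graph} and \ref{sec:proof}. Section \ref{sec:construction} gives the matching construction, and section \ref{sec:variants} treats the polynomial \eqref{example}. The divisor bound is proved in section \ref{sec:divisor}.

\section{Sets with few sums}\label{sec:tools}

Chang \cite{Chang} proved that a non-zero number has few factorisations within a generalised arithmetic progression of bounded dimension. By Freiman's Theorem, the same holds for sets with bounded doubling. Our doubling constant will be a power of $n$, and so we need a version with polynomial dependence on it.

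\begin{Theorem}\label{thm:divisor}
For every integer $k\geq2$ and every $\eta>0$ there is a constant $C_0$ with the following property. Let $P_1,\dots,P_k\subset\C$ be finite non-empty sets with $|P_i+P_i|\leq K|P_i|$, and let $c\neq0$. Then
\[
|\{(y_1,\dots,y_k)\in P_1\times\dots\times P_k: y_1\cdots y_k=c\}|\leq 2K^{C_0}(|P_1|\cdots|P_k|)^\eta.
\]
\end{Theorem}

Taking $\eta=\epsilon/(2kh)$ and $\delta=\epsilon/(2C_0)$ gives the form that we will apply.

\begin{Corollary}\label{cor:divisor}
For all $k\geq2$ and $h,\epsilon>0$ there is a $\delta>0$ such that, if $C_1,\dots,C_k$ are $(h,\delta)$-structured and $c\neq0$, then $y_1\cdots y_k=c$ has at most $2n^\epsilon$ solutions with $y_i\in C_i$.
\end{Corollary}

Write $E_r(A)$ for the number of solutions to $a_1+\dots+a_r=a_{r+1}+\dots+a_{2r}$ with $a_i\in A$. Three standard facts will be used. See \cite{TV} for the first two and \cite{BT} for the third.
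\begin{itemize}
\item (Pl\"unnecke-Ruzsa) If $|P+P|\leq K|P|$ then $|jP-lP|\leq K^{j+l}|P|$.
\item (Balog-Szemer\'edi-Gowers) If $E_2(S)\geq|S|^3/R$ then there is a set $P\subset S$ with $|P|\gg R^{-O(1)}|S|$ and $|P+P|\ll R^{O(1)}|P|$.
\item (Schwartz-Zippel) If $g\in\C[x_1,\dots,x_m]$ has bounded degree and is not divisible by the irreducible polynomial $F$, then
\begin{equation}\label{codim}
|Z(F)\cap Z(g)\cap(A_1\times\dots\times A_m)|\ll n^{m-2}.
\end{equation}
\end{itemize}

The next lemma is a routine decomposition in the style of Balog and Wooley \cite{BW}. Its proof follows the flattening argument of Bourgain and Gamburd \cite{BG}.

\begin{Lemma}\label{lem:decomp}
For all $h,\delta>0$ there is an integer $r$ such that the following holds for large $n$. Every set $A\subset\C$ of size $n$ can be partitioned into at most $n^\delta$ sets which are $(h+1,\delta)$-structured, and a set $A^0$ with $E_r(A^0)\leq n^{2r-h}$.
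\end{Lemma}

\begin{proof}
Let $r=2^s$, with $s$ large in terms of $h$ and $\delta$. It suffices to show that every $A'\subset A$ with $E_r(A')>n^{2r-h}$ has a structured subset of size at least $n^{1-\delta}$, since such subsets can then be removed one at a time.

Put $\mu=1_{A'}/n$. The norms $\|\mu^{*j}\|_2$ are non-increasing and at most $1$, and $\|\mu^{*r}\|_2^2>n^{-h}$. Hence some $\nu=\mu^{*j}$, with $j<r$ a power of two, satisfies
\[
t:=\|\nu\|_2^2\geq n^{-h},\qquad \|\nu*\nu\|_2\geq t^{1/2}/R,\qquad\text{where } R=n^{h/(2s)}.
\]
Let $S=\{x:t/(8R)^2\leq\nu(x)\leq8Rt\}$, so that $|S|\leq64R^2/t$. The part of $\nu$ where it exceeds $8Rt$ has $\ell^1$ norm at most $1/(8R)$. The part where it is below $t/(8R)^2$ has $\ell^2$ norm at most $t^{1/2}/(8R)$. Young's inequality therefore gives
\[
\|(\nu1_S)*(\nu1_S)\|_2\geq t^{1/2}/(2R).
\]
It follows that $E_2(S)\gg R^{-6}t^{-3}$, and hence that $E_2(S)\gg R^{-12}|S|^3$ and $|S|\gg R^{-2}/t$.

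The Balog-Szemer\'edi-Gowers Theorem provides $P\subset S$ with $|P+P|\ll R^{O(1)}|P|$ and $\nu(P)\gg R^{-O(1)}$. For large $s$ and $n$ we thus have $|P|\leq n^{h+1}$, $|P+P|\leq n^\delta|P|$ and $\nu(P)\geq n^{-\delta}$. Since $\nu$ is the convolution of $\mu$ with a measure of mass at most $1$, some translate of $P$ contains at least $n^{1-\delta}$ elements of $A'$.
\end{proof}

The leftover sets have few solutions to any long linear equation. If $A_1^0,\dots,A_{2r}^0$ are as in the lemma, $c_1,\dots,c_{2r}\neq0$ and $c\in\C$, then
\begin{equation}\label{linear}
|\{x\in A_1^0\times\dots\times A_{2r}^0:c_1x_1+\dots+c_{2r}x_{2r}=c\}|\leq\prod_{i=1}^{2r}E_r(A_i^0)^{1/(2r)}\leq n^{2r-h}.
\end{equation}
This is H\"older's inequality on the dual of the group generated by $c$ and the sets $c_iA_i^0$.

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}

Fix an integer $k\geq\max\{2,1/\epsilon\}$. Choose $\delta$ so that Corollary \ref{cor:divisor} gives the bound $2n^\epsilon$ for two factors and the bound $2n$ for $k$ factors. Note that translates and subsets of $C$ are also $(h,\delta)$-structured. There are two cases.

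\subsection*{Case 1: $D$ is not of the form $D_1(x)D_2(y)$}
Write $D=p(x)+yq(x)$. The polynomials $p$ and $q$ have degree at most one and are linearly independent. So the zero of $D(a,\cdot)$ on the projective line is an injective function of $a$.

Let $g_a=f(a,\cdot)$. The determinant of this fractional linear map is a polynomial in $a$ of degree at most two, and it is non-zero because $f$ depends on $y$. After discarding at most $2n$ edges, we may assume that every $g_a$ with $a\in A$ is a M\"obius transformation.

Take distinct $a,a'\in A$. A common neighbour $b$ is determined by the pair
\[
c=g_a(b),\qquad c'=g_{a'}(b)
\]
of elements of $C$. Eliminating $b$ gives $c'=g_{a'}g_a^{-1}(c)$. The maps $g_a$ and $g_{a'}$ have different poles, so $g_{a'}g_a^{-1}$ does not fix $\infty$. This relation therefore has the form
\[
(c-\alpha)(c'-\beta)=\gamma,\qquad\gamma\neq0,
\]
where $\alpha,\beta,\gamma$ depend only on $a$ and $a'$. By Corollary \ref{cor:divisor}, there are at most $2n^\epsilon$ common neighbours. The Cauchy-Schwarz inequality now gives
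\[
|G|^2\leq n\sum_{b\in B}\deg(b)^2\leq n(n^2+2n^{2+\epsilon}).
\]

\subsection*{Case 2: $D=D_1(x)D_2(y)$}
Let $\psi_i=1/D_i$ if $D_i$ is non-constant, and let $\psi_i$ be the identity otherwise. Then $f$ is a multilinear polynomial in $\psi_1(x)$ and $\psi_2(y)$. The coefficient of their product is non-zero, because $f_{xy}\not\equiv0$. Hence
\[
f(x,y)=\alpha+\phi_1(x)\phi_2(y)
\]
for some $\alpha\in\C$ and M\"obius transformations $\phi_1,\phi_2$, which are finite wherever $D\neq0$. Discard the at most $2n$ edges on which $f=\alpha$. Label each remaining edge $(a,b)$ by the product $\phi_1(a)\phi_2(b)\in(C-\alpha)\setminus\{0\}$.

We double count the closed walks of length $2k$ which start in $A$. If $\mathbf M$ is the $A\times B$ adjacency matrix, their number is $\operatorname{tr}(\mathbf M\mathbf M^T)^k\geq(|G|/n)^{2k}$.

On the other hand, a walk is determined by its first vertex and its labels $y_1,\dots,y_{2k}$, and for a closed walk these satisfy
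\[
y_1y_3\cdots y_{2k-1}=y_2y_4\cdots y_{2k}.
\]
There are at most $n$ choices for the first vertex and $n^k$ for the odd labels. Corollary \ref{cor:divisor} leaves at most $2n$ choices for the even labels. Thus $(|G|/n)^{2k}\leq2n^{k+2}$, and so $|G|\leq2n^{3/2+1/k}$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set $h=2^d$. Let $\delta\leq\epsilon/2$ be admissible in Theorem \ref{thm:graph} for the parameters $h+1$ and $\epsilon/2$, and take $r=r(h,\delta)$ from Lemma \ref{lem:decomp}. We may assume that $n$ is large.

For $S\subset\{1,\dots,m\}$, write $\partial_SF$ for the derivative of $F$ taken once in each variable indexed by $S$. If $m_0$ is large in terms of $d$ and $r$, Ramsey's Theorem gives a set $I$ of $2rd$ indices with the following property. For each $s\leq d$, the polynomial $\partial_SF$ is zero either for all $s$-element sets $S\subset I$ or for none of them.

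Apply Lemma \ref{lem:decomp} to $A_i$ for each $i\in I$. Below, a \emph{solution} is a point of $Z(F)\cap(A_1\times\dots\times A_m)$.

\begin{Claim}\label{claim1}
If $C\subset A_i$ is $(h+1,\delta)$-structured, then $O(n^{m-3/2+\epsilon/2})$ solutions have $x_i\in C$.
\end{Claim}

\begin{Claim}\label{claim2}
There are $O(n^{m-2})$ solutions which have $x_i\in A_i^0$ for every $i\in I$.
\end{Claim}

There are at most $|I|n^\delta$ structured pieces. The two claims therefore bound the number of solutions by
\[
O(n^\delta n^{m-3/2+\epsilon/2}+n^{m-2})=O(n^{m-3/2+\epsilon}),
\]
which is the theorem. We now prove the claims.

\begin{proof}[Proof of Claim \ref{claim1}]
Write $F=Dx_i-N$, where $D$ and $N$ are multilinear in the other variables. They are coprime because $F$ is irreducible. Hence $f=N/D$ depends on every $x_j$ with $j\neq i$.

Suppose that $\partial_j\partial_lf\equiv0$ for all distinct $j,l\neq i$. Then $f=\sum_{j\neq i}f_j(x_j)$. Restricting $f$ to generic lines parallel to the axes shows that each $f_j$ is a M\"obius transformation. But $F$ is the numerator of $x_i-f$, and so $F$ is degenerate, contrary to assumption.

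We therefore have $\partial_j\partial_lf=g/D^3$ for some distinct $j,l\neq i$ and some non-zero polynomial $g$ of bounded degree. The polynomial $gD$ does not involve $x_i$, so it is not divisible by $F$. By \eqref{codim}, it vanishes at $O(n^{m-2})$ solutions.

Group the other solutions according to the $m-3$ coordinates other than $x_i,x_j,x_l$. For each non-empty group, $f$ restricts to a function of $(x_j,x_l)$ whose mixed derivative is not identically zero. The solutions in that group with $x_i\in C$ correspond to distinct edges of the graph in Theorem \ref{thm:graph}. So there are $O(n^{3/2+\epsilon/2})$ of them, and the claim follows by summing over the groups.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
We use a decoupling argument, as in Costello, Tao and Vu \cite{CTV}. For $J\subset I$, let $\mu_J$ be the product of the measures $1_{A_j^0}/n$ over $j\in J$. It has mass at most $1$.

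Call a multilinear polynomial of degree $e$ \emph{full} if every multilinear monomial of degree $e$ in its variables has a non-zero coefficient. We first show that, if $g$ is full of degree $e\geq1$ in the variables indexed by $J$, and $|J|\geq2re$, then
\begin{equation}\label{decouple}
\mu_J(Z(g))\ll n^{-h/2^{e-1}}.
\end{equation}

For $e=1$, fix all but $2r$ variables and apply \eqref{linear}. For $e\geq2$, split the variables as $(x,u)$, where $u$ consists of $2r$ of them, and let $u'$ be a second copy of $u$. By Cauchy-Schwarz, $\mu_J(Z(g))^2$ is at most the measure of the set of triples $(x,u,u')$ with
\[
g(x,u)-g(x,u')=0.
\]
The left side has degree at most $e-1$ in $x$. The coefficient of each multilinear monomial of degree $e-1$ is a linear form in $u-u'$, all of whose coefficients are non-zero. By \eqref{linear}, the pairs $(u,u')$ for which one of these forms vanishes have measure $O(n^{-h})$. For all other pairs we have a full polynomial of degree $e-1$ in $x$. Induction gives $\mu_J(Z(g))^2\ll n^{-h}+n^{-h/2^{e-2}}$, which proves \eqref{decouple}.

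Now let $e\leq d$ be largest such that $\partial_SF\neq0$ for the $e$-element sets $S\subset I$. We have $e\geq1$, since $F$ involves every variable. Then $F$ has degree $e$ in the variables indexed by $I$. Its top coefficients $\partial_SF$ are non-zero polynomials in the remaining variables. None of them is divisible by $F$, so by \eqref{codim} there are $O(n^{m-2})$ solutions at which one of them vanishes.

For any value of the remaining variables at which none vanishes, $F$ becomes a full polynomial of degree $e$. Since $h/2^{e-1}\geq2$, \eqref{decouple} shows that it has $O(n^{|I|-2})$ zeros in $\prod_{i\in I}A_i^0$. Summing over these values completes the proof of the claim, and hence of the theorem.
\end{proof}

The bound on the degree was used only within $I$. It is therefore enough to assume that there are $m_0$ variables in which $F$ has joint degree at most $d$.

\section{Large $|Z(F)\cap(A_1\times\dots\times A_m)|$}\label{sec:construction}

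The following example shows that $3/2$ cannot be increased in Theorem \ref{thm:main}. It uses a union of dilated intervals, as does a construction of Balog and Wooley \cite{BW}.

\begin{Theorem}
Let $m\geq4$. The irreducible multilinear polynomial
\[
F=x_1+\dots+x_{m-2}-x_{m-1}x_m
\]
is non-degenerate. For every large square $n$, it has $\gg n^{m-3/2}$ zeros in a product of $m$ real sets of size $n$.
\end{Theorem}

\begin{proof}
Solve $F=0$ for $x_1$. If $F$ were degenerate, the ratio of $\partial x_1/\partial x_{m-1}$ to $\partial x_1/\partial x_2$ would be $\phi_{m-1}'(x_{m-1})/\phi_2'(x_2)$. In fact this ratio is $-x_m$, so $F$ is non-degenerate.

Write $n=t^2$ and $[t]=\{1,\dots,t\}$. Take $A_1=\dots=A_{m-2}=[n]$ and
\[
A_{m-1}=\{\pi^ju:j,u\in[t]\},\qquad A_m=\{\pi^{-j}v:j,v\in[t]\}.
\]
There are $\gg t^3$ pairs $(\pi^ju,\pi^{-j}v)$ with $u,v>t/2$. The product of each pair is an integer in $(n/4,n]$, and such an integer is a sum of $m-2$ elements of $[n]$ in $\gg n^{m-3}$ ways.
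\end{proof}

Taking $m=3$ in the same sets shows that the exponent in Theorem \ref{thm:graph} is also best possible.

\section{Polynomials which are not multilinear}\label{sec:variants}

The method also applies to other polynomials for which the elimination in Case 1 produces a hyperbola. This includes the example from \cite{MRWZ}.

\begin{Theorem}
For every $\epsilon>0$ and all sufficiently large $m$, the polynomial \eqref{example} has $O(n^{m-3/2+\epsilon})$ zeros in any product of $m$ sets of $n$ complex numbers.
\end{Theorem}

\begin{proof}
Let $\delta\leq\min\{\epsilon/2,1/2\}$ be such that Corollary \ref{cor:divisor} gives the bound $2n^\epsilon$ for two $(4,4\delta)$-structured sets. Take $r=r(2,\delta)$ from Lemma \ref{lem:decomp}, suppose that $m\geq2r+2$, and decompose $A_2,\dots,A_{2r+1}$.

Once the other variables are fixed, the sum $x_2+\dots+x_{2r+1}$ has at most two possible values. By \eqref{linear}, at most $2n^{m-2}$ zeros have all of these coordinates in the sets $A_i^0$.

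Next suppose that one of these coordinates, which we call $y$, lies in a given $(3,\delta)$-structured piece $C$. Fix all the variables except $y$, $x=x_1$ and $z=x_m$. The equation becomes $(y+x+c)^2+x=z$ for a constant $c$. Let $S$ be its number of solutions. Applying Cauchy-Schwarz and eliminating $z$, we see that $S^2/n$ is at most the number of solutions to
\[
(y-y'+x-x')(y+y'+x+x'+2c)=x'-x,\qquad x,x'\in A_1,\quad y,y'\in C.
\]
At most $2n^2$ of these have $x=x'$. For fixed $x\neq x'$, the two factors determine $y$ and $y'$. They lie in translates of $C-C$ and $C+C$, which are $(4,4\delta)$-structured by the Pl\"unnecke-Ruzsa inequality. So each such pair $(x,x')$ contributes at most $2n^\epsilon$, and $S\ll n^{3/2+\epsilon/2}$. It remains to sum over the fixed variables and the $O(n^\delta)$ pieces.
\end{proof}

In general the elimination leads to parabolas or to curves of higher degree, and our argument stops. For instance, we cannot prove the corresponding bound for
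\[
x_1+\dots+x_{m-2}=x_{m-1}^2+x_{m-1}x_m+x_m^2.
\]

\section{Proof of Theorem \ref{thm:divisor}}\label{sec:divisor}

We choose an extremal probability distribution on the set of factorisations, and show that it cannot vary much with respect to any absolute value. The product formula then leaves room for few factorisations.

Optimising a penalised entropy is an idea from the work of Green, Manners and Tao \cite{GMT} and of Gowers, Green, Manners and Tao \cite{GGMT}. Valuations play a central role in the sum-product theorem of Bourgain and Chang \cite{BC}. The combination of an extremal configuration with random grids and the product formula was suggested by the work on pinned distances in \cite{OAI}. No results from these papers are needed.

We may assume that $\eta\leq1$. Let $L$ be sufficiently large in terms of $k$ and $\eta$, and let $M$ be sufficiently large in terms of $k$, $\eta$ and $L$. In this section, implied constants depend only on $k$ and $\eta$.

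\subsection{An extremal pair}

Consider the $\mathbb Q$-algebra generated by the elements of the $P_i$, by $c^{\pm1}$, and by the inverses of the non-zero differences within each $P_i$. Its quotient by a maximal ideal is a number field $\K$. The quotient map is injective on each $P_i$, does not increase $|P_i+P_i|$, and does not send $c$ to zero. We may thus assume that everything lies in $\K$.

Put $P=P_1\times\dots\times P_k\subset\K^k$, so that $|P+P|\leq K^k|P|$. Let $T\subset P$ be the set to be bounded, which we assume is non-empty. For independent random variables $U\in T$ and $X\in P$, define
\[
\Psi(U,X)=H(U)-L\big(H(X+U)-H(X)\big)-\eta H(X),
\]
where $H$ is Shannon entropy. By compactness we can fix a pair $(U,X)$ at which $\Psi$ attains its maximum $\Psi_0$. Comparison with the uniform distributions gives
\begin{equation}\label{start}
\Psi_0\geq\log|T|-Lk\log K-\eta\log|P|.
\end{equation}
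For $E\subset T$, write $U_E$ for $U$ conditioned to lie in $E$.

\begin{Lemma}\label{lem:extremal}
Let $E_0,E_1\subset T$ be disjoint sets with $\pi_j=\Pr(U\in E_j)>0$.
\begin{enumerate}[(i)]
\item Every $u$ satisfies $\Pr(U=u)\leq e^{-\Psi_0}$.
\item If $Z$ is a function of $X$, then $\eta H(Z)\leq\log(1/\pi_0)+LH(Z\mid X+U_{E_0})$.
\item Every function $g:\K^k\to\R$ satisfies
\[
\big(\E g(X+U_{E_1})-\E g(X+U_{E_0})\big)^2\leq\frac1L\Big(\frac1{\pi_0}+\frac1{\pi_1}\Big)\E g(X+U)^2.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p$ and $q$ be the laws of $U$ and $X+U$. Let $U'$ have a law $p'$ supported within the support of $p$, and let $q'$ be the law of $X+U'$. Write $\mathrm D$ for relative entropy. Since $H(p')=-\sum p'\log p-\mathrm D(p'\|p)$, and likewise for $q'$, we have
\begin{equation}\label{variation}
\Psi(U',X)=\ell(p')-\mathrm D(p'\|p)+L\,\mathrm D(q'\|q),
\end{equation}
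where $\ell$ is affine and $\ell(p)=\Psi_0$.

Take $p'=(1+tf)p$, where $\E f(U)=0$ and $t$ is small. Then $q'=(1+t\tilde f)q$, where $\tilde f(y)=\E(f(U)\mid X+U=y)$. Up to terms of order $t^3$, the two relative entropies are $\frac12t^2\E f(U)^2$ and $\frac12t^2\E\tilde f(X+U)^2$. Maximality therefore implies that $\ell$ is constant, and that
\[
L\,\E\tilde f(X+U)^2\leq\E f(U)^2.
\]
For (iii), take $f=1_{E_1}/\pi_1-1_{E_0}/\pi_0$ and apply Cauchy-Schwarz to $\E\tilde f(X+U)g(X+U)$.

As $\ell$ is constant, \eqref{variation} gives
\begin{equation}\label{restrict}
\Psi(U_E,X)\geq\Psi_0-\log(1/\Pr(U\in E))
\end{equation}
for every $E$ of positive probability. If $E$ is a single point, the left side is at most $0$, and (i) follows.

Finally, let $X_z$ be $X$ conditioned on $Z=z$. The chain rule gives
\[
\Psi_0\geq\sum_z\Pr(Z=z)\Psi(U_{E_0},X_z)=\Psi(U_{E_0},X)+\eta H(Z)-LH(Z\mid X+U_{E_0}).
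\]
Together with \eqref{restrict}, this is (ii).
\end{proof}

\subsection{One absolute value at a time}

The next lemma will handle the non-archimedean absolute values.

\begin{Lemma}\label{lem:finite}
Let $G_0\subset G_1$ be additive subgroups of $\K^k$ such that $ju\notin G_0$ whenever $u\notin G_1$ and $1\leq j\leq M$. If $\Pr(U\in G_0)\geq1/k$, then $\Pr(U\in G_1)=1$.
\end{Lemma}

\begin{proof}
Suppose that $E_1=T\setminus G_1$ has probability $\delta>0$. Let $G$ be one of the two subgroups, to be chosen below, and put $E_0=T\cap G$, so that $\pi_0\geq1/k$. Let $Z$ be the class of $X$ modulo $G$, let $\mu$ be its law, and let $a=\mu(z_0)$ be the largest value of $\mu$.

Since $X+U_{E_0}$ determines $Z$, Lemma \ref{lem:extremal}(ii) gives
\[
a\geq e^{-H(Z)}\geq\pi_0^{1/\eta}.
\]
Define $g(y)=a-\mu(y+G)$, which takes values in $[0,1]$. Then
\[
\Delta(u):=\E g(X+u)-\E g(X)=\frac12\sum_z(\mu(z)-\mu(z+u))^2,
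\]
and this vanishes for $u\in E_0$.

If $\delta\leq\eta/10$, choose $G=G_1$. Then $a\geq1-\delta/\eta\geq9/10$, so $\Delta(u)>1/4$ for all $u\in E_1$. Moreover $g(X+U)=0$ when $Z=z_0$ and $U\in G$, and so $\E g(X+U)^2\leq2\delta/\eta$. Lemma \ref{lem:extremal}(iii) gives $1/16\leq2(k+1)/(L\eta)$, which is false for large $L$.

If $\delta>\eta/10$, choose $G=G_0$. Then $a\geq a_0:=k^{-1/\eta}$, and so $J=\lfloor2/a\rfloor\leq M$. For $u\in E_1$, the classes $z_0+ju$ with $0\leq j\leq J$ are distinct. One of them must have measure less than $a/2$. Applying Cauchy-Schwarz along this progression gives
\[
\Delta(u)\geq\frac{(a/2)^2}{2J}\geq\frac{a_0^3}{16}.
\]
Now Lemma \ref{lem:extremal}(iii) gives $a_0^6/256\leq(k+10/\eta)/L$, which is again false for large $L$.
\end{proof}

In the archimedean case we obtain a tail bound.

\begin{Lemma}\label{lem:infinite}
Let $\xi:\K^k\to\R$ be additive, and suppose that $\Pr(|\xi(U)|\leq1)\geq1/k$. Then $\delta_j:=\Pr(|\xi(U)|>M^j)\leq2^{1-j}$ for every integer $j\geq0$.
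\end{Lemma}

\begin{proof}
Suppose not, and choose $J$ to maximise $2^J\delta_J$. Put $\delta=\delta_J$ and $\rho=M^{J-1}$. Then $J\geq2$, $2^{J-1}\delta>1$, and $\delta_j\leq2^{J-j}\delta$ for all $j$. Let
\[
E_0=\{u\in T:|\xi(u)|\leq\rho/M\},\qquad E_1=\{u\in T:\xi(u)>M\rho\}.
\]
After replacing $\xi$ by $-\xi$ if necessary, $\pi_1\geq\delta/2$. We also have $\pi_0\geq1/k$ and $1-\pi_0\leq4\delta$, and
\begin{equation}\label{mean}
\E\big(|\xi(U)|1_{E_0}(U)\big)\leq1+\sum_{j=0}^{J-3}M^{j+1}\delta_j\leq18\delta\rho/M.
\end{equation}

We first show that $\xi(X)$ is concentrated in an interval of length $\rho$. Put $\beta=18k\delta/M$. By \eqref{mean} and averaging, there is an $s\in[0,1)$ for which
\[
Z=\lfloor\xi(X)/\rho+s\rfloor\qquad\text{and}\qquad\lfloor\xi(X+U_{E_0})/\rho+s\rfloor
\]
differ with probability at most $\beta$. Their difference lies in $\{-1,0,1\}$. Write $\theta(t)=t\log(e/t)$, so that $t\leq\theta(t)\leq1$ on $[0,1]$. Since $M$ is large,
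\[
H(Z\mid X+U_{E_0})\leq\beta\log(2e/\beta)\leq\frac{18k(1+\log M)}M\theta(\delta)\leq\frac{\theta(\delta)}L.
\]
Also $\log(1/\pi_0)\leq k(1-\pi_0)\leq4k\delta$. Hence Lemma \ref{lem:extremal}(ii) gives $H(Z)\leq5k\theta(\delta)/\eta$.

Let $1-b$ be the probability of the most likely value of $Z$. Then $1-b\geq e^{-H(Z)}\geq a_1:=e^{-5k/\eta}$. Furthermore, $H(Z)$ is at least $b$ and at least $b\log(1/b)$. So $\theta(b)\leq\Lambda\theta(\delta)$, where $\Lambda=10k/\eta$. If $b=t\delta$ with $t\geq1$, this implies that $t\leq\Lambda(1+\log t)\leq2\Lambda\sqrt t$. In any case, therefore, $b\leq4\Lambda^2\delta$.

Let $[\alpha-\rho,\alpha)$ be an interval which contains $\xi(X)$ with probability $1-b$, and define
\[
g(y)=\min\{1,\max\{0,(\xi(y)-\alpha)/\rho\}\}.
\]
Adding an element of $E_1$ never decreases $g$, and it raises $g$ from $0$ to $1$ on this interval. Adding an element of $E_0$ changes $g$ by at most $1/M$. Thus
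\[
\E g(X+U_{E_1})-\E g(X+U_{E_0})\geq a_1-1/M\geq a_1/2.
\]
On the other hand, \eqref{mean} gives
\[
\E g(X+U)^2\leq b+(1-\pi_0)+18\delta/M\leq(4\Lambda^2+9)\delta.
\]
By Lemma \ref{lem:extremal}(iii), $a_1^2/4\leq(k+2)(4\Lambda^2+9)/L$. This is false for large $L$.
\end{proof}

\subsection{The product formula}

For each place $v$ of $\K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\mathbb Q$, and put $n_v=[\K_v:\mathbb Q_v]/[\K:\mathbb Q]$. The weights $n_v$ above each place of $\mathbb Q$ sum to $1$, and $\sum_vn_v\log|y|_v=0$ for all $y\neq0$.

Write $U=(U_1,\dots,U_k)$, and let $\lambda_{i,v}$ be the least $\lambda$ with $\Pr(|U_i|_v\leq\lambda)\geq1/k$. These numbers are positive, and all but finitely many equal $1$. Each event $|U_i|_v<\lambda_{i,v}$ has probability less than $1/k$. So, for each $v$, some $u\in T$ has $|u_i|_v\geq\lambda_{i,v}$ for all $i$. Since $u_1\cdots u_k=c$, we get $\prod_i\lambda_{i,v}\leq|c|_v$. Consequently
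\begin{equation}\label{heights}
\ell_1+\dots+\ell_k\leq0,\qquad\text{where }\ell_i=\sum_vn_v\log\lambda_{i,v}.
\end{equation}

For $v$ above a prime $p$, set $\kappa_v=M$ if $p\leq M$, and $\kappa_v=1$ otherwise. Then $|j|_v\geq1/\kappa_v$ for $1\leq j\leq M$, and $\sum_{v\nmid\infty}n_v\log\kappa_v=O(1)$. Apply Lemma \ref{lem:finite} to the subgroups $\{|u_i|_v\leq\lambda_{i,v}\}$ and $\{|u_i|_v\leq\kappa_v\lambda_{i,v}\}$. It shows that $U$ always lies in the additive group
\[
\Gamma=\{u\in\K^k:|u_i|_v\leq\kappa_v\lambda_{i,v}\text{ for all $i$ and all }v\nmid\infty\}.
\]

For an archimedean $v$, given by an embedding $\sigma$, apply Lemma \ref{lem:infinite} to the real and imaginary parts of $\sigma(u_i)/\lambda_{i,v}$. Summing the tail bounds gives $\E\log^+(|U_i|_v/\lambda_{i,v})=O(1)$, where $\log^+=\max\{\log,0\}$. Hence the function
\[
\omega(u)=\sum_{i=1}^k\sum_{v\mid\infty}n_v\log^+(|u_i|_v/\lambda_{i,v})
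\]
satisfies $\E\,\omega(U)=O(1)$. By Markov's inequality and Lemma \ref{lem:extremal}(i), there is a set $T'\subset T\cap\Gamma$ such that
\begin{equation}\label{large}
|T'|\geq e^{\Psi_0}/2\qquad\text{and}\qquad\omega(u)=O(1)\text{ for all }u\in T'.
\end{equation}

The product formula for the coordinates of any $u\in T'$ gives $\ell_i\geq-O(1)$ for every $i$. By \eqref{heights}, we also have $\ell_i\leq O(1)$ for every $i$.

Suppose that distinct $u,u'\in T'$ are congruent modulo $2^s\Gamma$, and choose $i$ such that $y=(u_i-u_i')/2^s\neq0$. Then $|y|_v\leq\kappa_v\lambda_{i,v}$ at the finite places, while $|y|_v\leq2^{1-s}\max\{|u_i|_v,|u_i'|_v\}$ at the infinite ones. Thus
\[
0=\sum_vn_v\log|y|_v\leq\ell_i+\omega(u)+\omega(u')+O(1)-s\log2\leq O(1)-s\log2.
\]
We can therefore fix $s=O(1)$ so that the elements of $T'$ are distinct modulo $2^s\Gamma$.

It remains to see that $P\cap\Gamma$ meets few cosets of $2^s\Gamma$. An entropic form of the following observation appears in \cite{GMT}. Let $\Gamma'$ be any subgroup of $\K^k$. Suppose that $R\subset P$ lies in one coset of $\Gamma'$, and that its elements are distinct modulo $2\Gamma'$. Let $Q$ be a largest intersection of $P$ with a coset of $\Gamma'$, and let $S\subset P$ contain one point from each coset that meets $P$. Then $|Q||S|\geq|P|$.

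The sums $x+2y+z$ with $(x,y,z)\in R\times Q\times S$ are distinct. Indeed, the class of such a sum modulo $\Gamma'$ determines $z$, its class modulo $2\Gamma'$ then determines $x$, and finally $y$ is determined. It follows that
\[
|R||P|\leq|P+P+P+P|\leq K^{4k}|P|.
\]
Applying this with $\Gamma'=\Gamma,2\Gamma,\dots,2^{s-1}\Gamma$ gives $|T'|\leq K^{4ks}$. Combining this with \eqref{start} and \eqref{large}, we conclude that
\[
|T|\leq e^{\Psi_0}K^{Lk}|P|^\eta\leq2K^{k(L+4s)}|P|^\eta.
\]
This proves Theorem \ref{thm:divisor}. \qed

\begin{thebibliography}{99}

\bibitem{BW} A. Balog and T. D. Wooley, \emph{A low-energy decomposition theorem}, Q. J. Math. 68 (2017), 207--226.

\bibitem{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes-Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. 17 (2004).

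\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$}, Ann. of Math. 167 (2008).

\bibitem{BT} B. Bukh and J. Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. Lond. Math. Soc. 104 (2012).

\bibitem{Chang} M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and applications to the Erd\H{o}s-Szemer\'edi sum-product problems}, Geom. Funct. Anal. 13 (2003).

\bibitem{CPS} A. Chernikov, Y. Peterzil and S. Starchenko, \emph{Model-theoretic Elekes-Szab\'o for stable and o-minimal hypergraphs}, Duke Math. J. 173 (2024).

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006).

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{How to find groups? (and how to use them in Erd\H{o}s geometry?)}, Combinatorica 32 (2012).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025).

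\bibitem{GMT} B. Green, F. Manners and T. Tao, \emph{Sumsets and entropy revisited}, Random Structures Algorithms 66 (2025).

\bibitem{HMS} J. Harrison, A. Mudgal and H. Schmidt, \emph{Uniform sum-product phenomenon for algebraic groups and Bremner's conjecture}, arXiv:2603.06483.

\bibitem{MRWZ} M. Makhul, O. Roche-Newton, A. Warren and F. de Zeeuw, \emph{Constructions for the Elekes-Szab\'o and Elekes-R\'onyai problems}, Electron. J. Combin. 27 (2020).

\bibitem{OAI} OpenAI, \emph{The weak pinned planar distance theorem}, preprint (2026), github.com/openai/math.

\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes-Szab\'o theorem revisited}, Duke Math. J. 165 (2016).

\bibitem{RSZ4} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{The Elekes-Szab\'o Theorem in four dimensions}, Israel J. Math. 227 (2018).

\bibitem{RN} O. Roche-Newton, \emph{Sums, products and dilates on sparse graphs}, arXiv preprint (2020).

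\bibitem{SZ} J. Solymosi and J. Zahl, \emph{Improved Elekes-Szab\'o type estimates using proximity}, J. Combin. Theory Ser. A 201 (2024).

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
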